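\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calR}{\mathcal{R}}

\title{A Short Proof of $t$-Uniqueness\\ for M\'esz\'aros's Subdivision Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\kk$ be a commutative ring and let $\alpha,\beta\in\kk$. The deformed
subdivision algebra has commuting generators $x_{i,j}$ for $1\le i<j\le n$ and
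relations $x_{i,j}x_{j,k}=x_{i,k}(x_{i,j}+x_{j,k}+\beta)+\alpha$. Each of its
elements can be written, usually in more than one way, as a linear combination
of monomials having no factor $x_{i,j}x_{j,k}$. Grinberg proved, extending a
conjecture of M\'esz\'aros, that all these expressions give the same polynomial
under the substitution $x_{i,j}\mapsto t_i$. We prove this theorem, in the same
generality, from one identity of rational functions and the fact that a
polynomial of negative degree is zero. No infinite series are needed.
\end{abstract}

\noindent\emph{Key words:} subdivision algebra; pathless monomials; reduced
forms; rational functions

\noindent\emph{Mathematics Subject Classification:} 05E40

\tableofcontents

\section{Introduction}

One small computation shows both the theorem and the idea of our proof.

\begin{Example}\label{exam.intro}
Take commuting indeterminates $x_{i,j}$ for $1\le i<j\le 4$. In a monomial, we
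may replace a factor $x_{i,j}x_{j,k}$ by $x_{i,k}(x_{i,j}+x_{j,k})$, and we do
so for as long as we can. Start from $p=x_{1,3}x_{2,3}x_{3,4}$. If we replace
$x_{1,3}x_{3,4}$ first, we get
\[
p\mapsto x_{1,4}x_{2,3}(x_{1,3}+x_{3,4})
 \mapsto x_{1,3}x_{1,4}x_{2,3}+x_{1,4}x_{2,3}x_{2,4}+x_{1,4}x_{2,4}x_{3,4}.
\]
If we replace $x_{2,3}x_{3,4}$ first, we get
\[
p\mapsto x_{1,3}x_{2,4}(x_{2,3}+x_{3,4})
 \mapsto x_{1,3}x_{2,3}x_{2,4}+x_{1,3}x_{1,4}x_{2,4}+x_{1,4}x_{2,4}x_{3,4}.
\]
The outcomes differ, but the substitution $x_{i,j}\mapsto t_i$ turns both into
$t_1t_2(t_1+t_2+t_3)$.

This polynomial can be found without making any choices. Substitute
$t_it_j/(t_j-t_i)$ for $x_{i,j}$ in $p$. Then take the polynomial part (the
quotient in long division), first with respect to $t_4$ and then with respect
to $t_3$:
\[
\frac{t_1t_3}{t_3-t_1}\cdot\frac{t_2t_3}{t_3-t_2}\cdot\frac{t_3t_4}{t_4-t_3}
\ \longmapsto\ \frac{t_1t_2t_3^3}{(t_3-t_1)(t_3-t_2)}
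\ \longmapsto\ t_1t_2(t_1+t_2+t_3).
\]
\end{Example}

The replacement rule is the case $\alpha=\beta=0$ of the relation
\begin{equation}\label{eq.rel}
x_{i,j}x_{j,k}=x_{i,k}(x_{i,j}+x_{j,k}+\beta)+\alpha\qquad(i<j<k).
\end{equation}
For $\alpha=0$, these relations define the subdivision algebra, which
M\'esz\'aros \cite{Mes11} introduced to study triangulations of root polytopes.
The version with two parameters is the abelianization of an algebra of Kirillov
\cite[Definition~5.1]{Kir16}. Escobar and M\'esz\'aros \cite{EscMes18} used the
substitution $x_{i,j}\mapsto t_i$ in connection with Grothendieck polynomials,
and showed for a family of trees that its result is independent of the choices
made. M\'esz\'aros conjectured that this independence always holds.

Grinberg \cite[Theorem~2.7]{Gri18} proved the conjecture in a stronger form. He
allows any $\alpha$ and $\beta$ in any commutative ring. He also allows any
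irreducible expression that is congruent to $p$ modulo the relations, whether
or not it can be reached from $p$ by replacements. We recall this theorem in
Section~\ref{sect.states} and give a short proof of it in
Section~\ref{sect.proof}. In Section~\ref{sect.formula}, we observe that the
proof also justifies the recipe of Example~\ref{exam.intro} in general.

\subsection{Remark on earlier proofs}

To our knowledge, the only earlier proof of the full theorem is Grinberg's
\cite[Section~3]{Gri18}. It maps the $x_{i,j}$ into a topological algebra of
multivariate Laurent series. It then applies a continuous linear map to power
series in $n+1$ variables, shows that this map is multiplicative on certain
subalgebras indexed by the subsets of $\{1,\ldots,n-1\}$, and compares the
outcome with a further injective homomorphism. M\'esz\'aros and St.~Dizier
\cite[Theorem~A]{MesDiz20} independently treated the expressions reached by
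replacements from a monomial when $\alpha=0$. Their proof is combinatorial and
uses flows on graphs.

We owe our starting point to Grinberg. Our fractions $y_{i,j}$ are the
solutions $-(z_iz_j+\beta z_j+\alpha)/(z_j-z_i)$ of \eqref{eq.rel} from
\cite[Definition~3.4 and Proposition~3.5]{Gri18}, written in the coordinates
$t_i=-z_i-\beta$. This change of coordinates occurs in his injectivity
argument as well. For $\alpha=0$, rational solutions were used before by
M\'esz\'aros \cite{Mes15}. Extracting information from such fractions one
variable at a time is familiar from the iterated residues that Baldoni and
Vergne \cite{BalVer08} applied to flow polytopes.

What is new here is the passage from the fractions to the theorem. Since
$y_{i,j}$ tends to $t_i$ as $t_j\to\infty$, we can turn the $y_{i,j}$ into the
$t_i$ for one value of $j$ at a time, and control each step by a degree in one
variable. This replaces all the series, topologies, auxiliary maps and
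subalgebras of \cite{Gri18}. No result from the literature is used in the
proof.

\section{Definitions and results}\label{sect.states}

Throughout, $\kk$ is a commutative ring, $\alpha$ and $\beta$ are elements of
$\kk$, and $n$ is a positive integer. All indices lie in $\{1,\ldots,n\}$. The
terminology is that of \cite{Gri18}.

\begin{Definition}
We write $\calX$ for the polynomial ring $\kk[x_{i,j}\mid i<j]$, and $\calJ$
for its ideal with generators
\[
x_{i,j}x_{j,k}-x_{i,k}(x_{i,j}+x_{j,k}+\beta)-\alpha\qquad(i<j<k).
\]
\end{Definition}

\begin{Definition}
Call a monomial in $\calX$ \emph{pathless} if none of the products
$x_{i,j}x_{j,k}$ with $i<j<k$ divides it. The $\kk$-linear combinations of such
monomials are the \emph{pathless polynomials}.
\end{Definition}

Every $p\in\calX$ is congruent modulo $\calJ$ to a pathless polynomial. Indeed,
if $x_{i,j}$ is given the weight $n-j+i$ as in \cite[Proposition~2.5]{Gri18},
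then every monomial on the right of \eqref{eq.rel} has smaller weight than the
one on the left, so the replacements terminate.

\begin{Definition}
Let $D\colon\calX\to\kk[t_1,\ldots,t_{n-1}]$ be the $\kk$-algebra homomorphism
with $D(x_{i,j})=t_i$ for all $i<j$.
\end{Definition}

\begin{Theorem}[Grinberg]\label{thm.main}
Let $p\in\calX$. If $q$ and $q'$ are pathless polynomials that are both
congruent to $p$ modulo $\calJ$, then $D(q)=D(q')$.
\end{Theorem}

\section{The proof}\label{sect.proof}

\subsection{Preliminaries}

We shall define homomorphisms $D=D_1,D_2,\ldots,D_n$ from $\calX$ to a ring of
fractions, and establish two facts:
\begin{itemize}
\item the last one, $D_n$, vanishes on $\calJ$ (Proposition~\ref{prop.kill});
\item for pathless $q$, the difference $D_m(q)-D_{m-1}(q)$ has negative degree
in $t_m$ (Proposition~\ref{prop.step}).
\end{itemize}
The theorem will follow by descending induction on $m$. We may assume that
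$\kk\neq0$.

\subsection{The algebra $\calR$ of fractions}

Let $\calT=\kk[t_1,\ldots,t_n]$. By a \emph{denominator} we mean a (possibly
empty) product of differences $t_j-t_i$ with $i<j$. Each difference is monic in
$t_j$, so denominators are non-zero-divisors. Hence $\calT$ is a subring of its
localization
\[
\calR=\{g/h\mid g\in\calT,\ h\text{ a denominator}\}.
\]
Write $\deg_m$ for the degree in $t_m$, with $\deg_m0=-\infty$. The leading
coefficient in $t_m$ of a denominator $h$ is again a denominator, up to sign.
Therefore $\deg_m(gh)=\deg_mg+\deg_mh$ for every $g\in\calT$. It follows that
$\deg_m(g/h)=\deg_mg-\deg_mh$ is well defined on $\calR$ and obeys the usual
rules
\begin{equation}\label{eq.deg}
\deg_m(r+s)\le\max\{\deg_mr,\deg_ms\},\qquad
\deg_m(rs)\le\deg_mr+\deg_ms.
\end{equation}

\subsection{The algebra homomorphisms $D_m\colon\calX\to\calR$}

\begin{Definition}
Put $c_i=t_i(t_i+\beta)+\alpha$, and for $i<j$ put
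\begin{equation}\label{eq.y}
y_{i,j}=t_i+\frac{c_i}{t_j-t_i}=\frac{t_i(t_j+\beta)+\alpha}{t_j-t_i}\in\calR.
\end{equation}
For $1\le m\le n$, let $D_m\colon\calX\to\calR$ be the $\kk$-algebra
homomorphism given by
\[
D_m(x_{i,j})=\begin{cases}y_{i,j},&\text{if }j\le m,\\ t_i,&\text{if }j>m.\end{cases}
\]
\end{Definition}

Thus $D_1=D$, while $D_n$ sends every $x_{i,j}$ to $y_{i,j}$.

\begin{Proposition}\label{prop.kill}
The homomorphism $D_n$ vanishes on $\calJ$.
\end{Proposition}

\begin{proof}
Fix $i<j<k$, and set $u=t_j-t_i$ and $v=t_k-t_i$. By \eqref{eq.y},
\begin{align*}
y_{i,k}(y_{i,j}+\beta)+\alpha
&=\Bigl(t_i+\frac{c_i}{v}\Bigr)\Bigl(t_i+\beta+\frac{c_i}{u}\Bigr)+\alpha
 =\frac{c_i}{uv}\bigl(uv+t_iv+(t_i+\beta)u+c_i\bigr)\\
&=\frac{c_i}{uv}\bigl((u+t_i)(v+t_i+\beta)+\alpha\bigr)
 =\frac{c_i}{uv}\bigl(t_j(t_k+\beta)+\alpha\bigr)\\
&=\frac{c_i}{uv}\,(v-u)\,y_{j,k}
 =(y_{i,j}-y_{i,k})\,y_{j,k}.
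\end{align*}
This is the relation \eqref{eq.rel} with $y$ in place of $x$.
\end{proof}

\subsection{Comparing $D_m(q)$ and $D_{m-1}(q)$ for pathless $q$}

\begin{Proposition}\label{prop.step}
If $q\in\calX$ is pathless and $2\le m\le n$, then
$\deg_m\bigl(D_m(q)-D_{m-1}(q)\bigr)<0$.
\end{Proposition}

\begin{proof}
By linearity and \eqref{eq.deg}, we may assume that $q$ is a pathless monomial.
The maps $D_m$ and $D_{m-1}$ agree on all generators except the $x_{i,m}$. So
if no $x_{i,m}$ divides $q$, the difference is $0$.

Otherwise no $x_{m,k}$ divides $q$, because $q$ is pathless. Each factor
$x_{i,j}$ of $q$ then has $i\ne m$. Write $D_m(x_{i,j})=D_{m-1}(x_{i,j})+e_{i,j}$.
The first summand is either $y_{i,j}$ with $i<j<m$, or $t_i$; in both cases it
does not involve $t_m$. The second summand is either $0$ or $c_i/(t_m-t_i)$, so
it has negative degree in $t_m$. Now multiply over all factors of $q$ and
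expand. One term is $D_{m-1}(q)$. Every other term contains some $e_{i,j}$, and
hence has negative degree in $t_m$ by \eqref{eq.deg}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}}

\begin{proof}
The polynomial $f=q-q'$ is pathless and lies in $\calJ$. By
Proposition~\ref{prop.kill}, we have $D_n(f)=0$.

Suppose that $D_m(f)=0$ for some $m\ge2$. Then Proposition~\ref{prop.step}
gives $\deg_mD_{m-1}(f)<0$. By the definition of $D_{m-1}$, we can write
$D_{m-1}(f)=g/h$ with $g\in\calT$ and a denominator $h$ that involves only
$t_1,\ldots,t_{m-1}$. So the polynomial $g$ has negative degree in $t_m$. This
forces $g=0$, that is, $D_{m-1}(f)=0$.

By induction, $D_1(f)=0$. Since $D_1=D$, this says that $D(q)=D(q')$.
\end{proof}

\section{A formula for $D(q)$}\label{sect.formula}

We close by explaining the second half of Example~\ref{exam.intro}. For
$r\in\calR$, there is exactly one $P_m(r)\in\calR$ that can be written with a
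denominator free of $t_m$ and satisfies $\deg_m(r-P_m(r))<0$. For existence,
divide the numerator of $r$ with remainder, as a polynomial in $t_m$, by the
product of those factors of the denominator that involve $t_m$; this product is
monic up to sign. For uniqueness, note that the difference of two candidates
has a denominator free of $t_m$ and negative degree, so it is $0$. We call
$P_m(r)$ the \emph{polynomial part} of $r$ with respect to $t_m$.

\begin{Corollary}
If $p\in\calX$ is congruent modulo $\calJ$ to the pathless polynomial $q$, then
\[
D(q)=(P_2\circ P_3\circ\cdots\circ P_n)\bigl(D_n(p)\bigr).
\]
\end{Corollary}

\begin{proof}
Proposition~\ref{prop.kill} gives $D_n(p)=D_n(q)$. Since $D_{m-1}(q)$ has a
denominator free of $t_m$, Proposition~\ref{prop.step} gives
$P_m(D_m(q))=D_{m-1}(q)$ for $m=n,n-1,\ldots,2$.
\end{proof}

\end{document}
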